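\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\nn}{\mathfrak{n}}
\numberwithin{equation}{section}

\begin{document}
\title{The Burnside Ring and Smooth Structures on Quaternionic Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
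\maketitle

\begin{abstract}
We prove that the number of diffeomorphism types of smooth manifolds homeomorphic to $\Hy P^n$ tends to infinity with $n$. The manifolds come from compatible families of smoothings of all the quaternionic projective spaces at once. We classify such families: they form a product of copies of the $2$-adic integers, one for each generalised quaternion $2$-group. We also show that $\Hy P^n$ has a smoothing not concordant to the standard one for every $n\geq 2$. For these $n$, the standard $(4n+3)$-sphere has a smooth free $3$-sphere action which is topologically, but not smoothly, equivalent to the Hopf action if and only if $n\neq 3$.
\end{abstract}

\section{Introduction}

Milnor \cite{Mil56} discovered that a topological manifold may carry several smooth structures, and Kervaire and Milnor \cite{KM63} reduced the enumeration of the group $\Theta_m$ of homotopy $m$-spheres to stable homotopy theory. After the spheres, the projective spaces are the first manifolds for which one would like such a count. Smooth structures on $M$ may be counted up to diffeomorphism, or up to the finer relation of concordance, under which they form a group $\CC(M)$. The group $\CC(\Hy P^n)$ also classifies the smooth free $\Sp^3$-actions on homotopy $(4n+3)$-spheres which are topologically equivalent to the Hopf action.

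Aravinda and Farrell \cite{AF04} showed that connected sum with an exotic sphere changes the concordance class of $\Hy P^2$ and of $\Hy P^4$. For $\Hy P^2$ it does not change the diffeomorphism type, by Kramer and Stolz \cite{KS07}. Basu and Kasilingam \cite{BK22} computed $\CC(\Hy P^n)$ for $n\leq 5$. Chromatic methods have since given results for $n$ in certain congruence classes, in the work of Bauer and Quigley \cite{BQ26} and of Basu and Biswas \cite{BB26}. In the complex case, Hou, Kong and Xu \cite{HKX26} conjecture that $\CC(\C P^n)\neq 0$ for all $n\geq 4$, and prove it for a set of $n$ of density one.

The usual construction starts from a class on the top cell of one projective space and extends it over further cells for as long as possible. For complex projective spaces this process always stops \cite{HKX26}. We show that for quaternionic projective spaces it can go on forever, and we determine all the ways in which it does.

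\begin{thma}
\begin{itemize}
\item[(a)] There is an isomorphism
$$\varprojlim_n\, \CC(\Hy P^n)\;\cong\;\prod_{k\geq 3}\Z_2^\times/\{\pm1\}\;\cong\;\prod_{k\geq 3}\Z_2,$$
where $\Z_2$ denotes the $2$-adic integers. The $k$-th factor is detected on the generalised quaternion subgroup of $\Sp^3$ of order $2^k$.
\item[(b)] Two distinct elements of this limit give non-diffeomorphic manifolds for all sufficiently large $n$. In particular, the number of diffeomorphism types of smooth manifolds homeomorphic to $\Hy P^n$ tends to infinity with $n$.
\item[(c)] All these manifolds are orbit spaces of smooth free $\Sp^3$-actions on standard spheres.
\end{itemize}
\end{thma}
(cf. Theorem \ref{limit}, Theorem \ref{diffeo} and Corollary \ref{many}).

We then locate one of these smoothings. The element $(5,5,5,\dots)$ of the limit is already non-trivial on $\Hy P^8$, where it is detected by the class $d_1$ of the Adams spectral sequence. Together with two low-dimensional constructions, this settles the quaternionic analogue of the conjecture above, in its concordance form.

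\begin{thmb}
Let $n\geq 2$.
\begin{itemize}
\item[(a)] $\CC(\Hy P^n)\neq 0$.
\item[(b)] The standard sphere $\Sp^{4n+3}$ admits a smooth free $\Sp^3$-action which is topologically, but not smoothly, equivalent to the Hopf action if and only if $n\neq 3$.
\end{itemize}
\end{thmb}
(cf. Theorem \ref{all} and Theorem \ref{actions}). The cases $n\leq4$, and part (a) for $n=5$, are contained in \cite{BK22}.

The passage from smoothings to stable cohomotopy follows Brumfiel \cite{Bru71} and \cite{BK22}. The stable cohomotopy of $B\Sp^3$ is governed by the Segal conjecture, proved by Carlsson \cite{Car84} for finite groups and extended to compact Lie groups by Feshbach \cite{Fes87}. Its case of the group of order two was applied to non-free actions on homotopy spheres by Stolz \cite{Sto88}.

Unlike $\C P^n$, the space $\Hy P^n$ may have homotopically non-trivial self-equivalences which act trivially on cohomology, and these can identify different concordance classes. We control them for large $n$ by Mislin's rigidity theorem \cite{Mis87} and an Euler class argument. This step is not effective. We obtain no rate of growth in Theorem A(b), and for a given $n$ we do not claim that the smoothing in Theorem B changes the diffeomorphism type.

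\subsection{Organisation} Section \ref{prelim} describes $\CC(\Hy P^n)$ in terms of stable cohomotopy. Section \ref{infty} computes the inverse limit, and Section \ref{difftype} passes to diffeomorphism types. Section \ref{every} constructs non-trivial smoothings in every dimension, and Section \ref{s3act} contains the applications to $\Sp^3$-actions.

\subsection{Notation} We write $X_n=\Hy P^n$ and $X_\infty=B\Sp^3$. The Hopf bundle, as a real $4$-plane bundle, is $H$. The Hopf map is $\rho:\Sp^{4n+3}\to X_n$, and $q:X_n\to S^{4n}$ is the collapse onto the top cell. The symbols $SO$, $Top$, $F$ and $SF$ have their usual stable meanings \cite{MM79}. The stable cohomotopy ring of $Y$ is $\pi^*(Y)$, and its reduced part is $\tp^*(Y)$. The Hopf elements are $\eta$, $\nu$ and $\sigma$. The normal invariant of a homotopy equivalence $f:N\to M$ is $\nn(f)\in[M,F/O]$.

\section{Smooth structures and stable cohomotopy}\label{prelim}

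In this section we express $\CC(X_n)$ as a quotient of a group of units, and introduce the units to be used later. A smoothing of $M$ is a smooth manifold $N$ with a homeomorphism $h:N\to M$. If $M$ is closed and smooth of dimension at least $5$, the concordance classes of smoothings form the group $\CC(M)\cong[M,Top/O]$ \cite{KS77}. The inclusions $X_n\subset X_{n+1}$ therefore make the groups $\CC(X_n)$, $n\geq 2$, into an inverse system of finite abelian groups.

\begin{definition}
A class in $\CC(X_n)$ is persistent if it extends to $\CC(X_N)$ for every $N\geq n$. The persistent classes form a subgroup $\PP(X_n)$.
\end{definition}

Since all the groups are finite, $\PP(X_n)$ is the image of $\varprojlim\CC(X_N)$.

The ideal $\tp^0(X_n)$ is finite and nilpotent, and $[X_n,SF]$ is the multiplicative group $1+\tp^0(X_n)$. Let $J_n$ be the image of the $J$-homomorphism $[X_n,SO]\to[X_n,SF]$. The following is essentially \cite[\S5]{BK22}.

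\begin{proposition}\label{units}
The normal invariant $\CC(X_n)\to[X_n,F/O]$ is injective, and it induces an isomorphism
$$\CC(X_n)\cong\big(1+\tp^0(X_n)\big)/J_n$$
compatible with restriction. Every element of $J_n$ has order at most $2$.
\end{proposition}

\begin{proof}
The cells of $X_n$ lie in dimensions divisible by $4$. Hence $[\Sigma X_n,F/Top]=0$, and the groups $[X_n,F/Top]$ and $\widetilde{KO}{}^0(X_n)$ are torsion free. The fibrations $Top/O\to F/O\to F/Top$ and $SF\to F/O\to BSO$ then identify both finite groups in the statement with the torsion subgroup of $[X_n,F/O]$. Finally, the Atiyah--Hirzebruch spectral sequence gives $[X_n,SO]=\widetilde{KO}{}^{-1}(X_n)=\eta\cdot\widetilde{KO}{}^0(X_n)$, which is killed by $2$.
\end{proof}

To recognise units outside $J_n$, let $L$ be the $K(1)$-local sphere at the prime $2$, that is, the fibre of $\psi^3-1$ on $2$-complete real $K$-theory. We use the following consequence of the Adams conjecture (\cite[Theorem 5.18]{MM79}, \cite[Chapters V and VIII]{May77}). At $2$, the map $SO\to SF$ factors through a space $\mathrm{Im}J$, and the composite of $\mathrm{Im}J\to SF$ with the unit map $SF\to\Omega_1^\infty L$ is an isomorphism on homotopy groups in degrees at least $4$. Put
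$$\mathfrak{c}_n=\ker\big(\tp^0(X_n)_{(2)}\to L^0(X_n)\big).$$

\begin{lemma}\label{coker}
If $0\neq w\in\mathfrak{c}_n$, then $1+w$ is non-trivial in $\CC(X_n)$. Moreover, $2\,\tp^0(X_n)_{(2)}\subset\mathfrak{c}_n$.
\end{lemma}

\begin{proof}
If $1+w\in J_n$, then $1+w$ comes from an element of $[X_n,\mathrm{Im}J]$. This element becomes trivial under the bijection $[X_n,\mathrm{Im}J]\to[X_n,\Omega_1^\infty L]$, so $w=0$.

The operation $\psi^3-1$ is injective on $\widetilde{KO}{}^0(X_n)\otimes\Z_2$, since this group is torsion free and the eigenvalues $9^k-1$ are non-zero. Thus $\tilde L^0(X_n)$ is a quotient of $\widetilde{KO}{}^{-1}(X_n)$, and is killed by $2$.
\end{proof}

For a real vector bundle $V$, let $\omega(V)\in\pi^0(X_n)$ be the class of the map $-1$ on the fibrewise one-point compactification of $V$. It is the image of $\eta\cdot[V]\in KO^{-1}(X_n)$ under $J$, and $\omega(V)^2=1$. For representations this is the familiar construction of units in the Burnside ring \cite{tD79}. If $V$ has odd rank, put $y_V=1+\omega(V)$. Then
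\begin{equation}\label{yV}
y_V\in\tp^0(X_n),\qquad y_V^2=2y_V,\qquad 1-y_V=\omega(V\oplus\R)\in J_n .
\end{equation}
As $y_V$ is nilpotent, its additive order is a power of $2$.

Let $V_l$ be the representation of $\Sp^3$, acting through $SO_3$, on the harmonic polynomials of degree $l$ on $\R^3$. It has dimension $2l+1$, and we use the same symbol for the associated bundle on $X_\infty$. We write $y=y_{V_1}$.

\begin{lemma}\label{ytwo}
The restriction of $y$ to $X_2$ is $q^*(\eta\sigma)$.
\end{lemma}

\begin{proof}
Let $x\in\widetilde K^0(X_2)$ be the reduced class of the Hopf bundle, viewed as a complex $2$-plane bundle. Let $g$ generate $\widetilde{KO}{}^0(S^8)$. The classes $H-4$ and $q^*g$ form a basis of $\widetilde{KO}{}^0(X_2)$, and for a suitable sign of $g$ they complexify to $2x$ and $x^2$. Since $V_1\otimes\C=(x+2)^2-1$, we have $V_1-3=2(H-4)+q^*g$. Therefore $1-y=J(q^*(\eta g))=1+q^*(\eta\sigma)$.
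\end{proof}

\section{Smooth structures on the infinite quaternionic projective space}\label{infty}

We now compute the inverse limit of the groups $\CC(X_n)$. For a prime $p$ and a connected CW complex $Y$, let $R_p(Y)$ be the group of stable maps from $Y$ to the $p$-complete sphere. The cohomotopy groups of a finite complex with $p$-complete coefficients are compact, so no $\varprojlim^1$ terms arise. Thus $R_p(Y)$ is compact, and $R_p$ takes increasing unions to inverse limits. It also takes mod $p$ homology equivalences to isomorphisms. We have $\varprojlim\tp^0(X_n)=\prod_pR_p(X_\infty)$.

For a finite $p$-group $Q$, let $I(Q)$ be the augmentation ideal of its Burnside ring. Carlsson's theorem \cite{Car84} states that the natural map
$$I(Q)\otimes\Z_p\longrightarrow R_p(BQ)$$
is a multiplicative isomorphism. Counting the fixed points of a subgroup $K\leq Q$ therefore defines a continuous multiplicative map $R_p(BQ)\to p\Z_p$, the mark at $K$. Marks are compatible with restriction, and together they are injective. For a representation $V$ of odd dimension, the mark of $y_V$ at $K$ is $1+(-1)^{\dim V^K}$.

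Let $T\subset\Sp^3$ be the circle of complex numbers, and $N(T)$ its normaliser. For $k\geq 3$, let $Q_k\subset N(T)$ be the group of order $2^k$ generated by $\exp(2\pi i/2^{k-1})$ and $j$. Let $\phi_k:R_2(X_\infty)\to2\Z_2$ be restriction to $BQ_k$ followed by the mark at $Q_k$. The next result is an instance of the Segal conjecture for compact Lie groups \cite{Fes87}. We derive the precise form that we need.

\begin{proposition}\label{segal}
We have $R_p(X_\infty)=0$ for odd $p$, and
$$(\phi_k)_k:R_2(X_\infty)\longrightarrow\prod_{k\geq3}2\Z_2$$
is an isomorphism.
\end{proposition}

\begin{proof}
We first show that $R_p(BT)=0$ for every $p$. The union of the cyclic groups $C_{p^k}\subset T$ gives a mod $p$ equivalence on classifying spaces. So an element of $R_p(BT)$ is determined by its marks $m_i$ at the groups $C_{p^i}$, and $m_0=0$. Every finite $C_{p^k}$-set satisfies $m_i\equiv m_{i+1}\pmod{p^{k-i}}$ for $i<k$, as one checks on orbits. Letting $k$ tend to infinity gives $m_i=m_{i+1}$, so all the marks vanish.

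Consider a bundle over $X_n$ whose fibre is a closed manifold of Euler characteristic $\chi$. Pull-back followed by the transfer \cite{BG75} is multiplication by the sum of $\chi$ and a nilpotent element. Hence pull-back is injective on $R_p$ if $p\nmid\chi$. Apply this to $BT\to X_\infty$, with fibre $\Sp^2$, and to $BN(T)\to X_\infty$, with fibre $\R P^2$. We find that $R_p(X_\infty)=0$ for odd $p$, and that $R_2(X_\infty)$ injects into
$$R_2(BN(T))=\varprojlim_k R_2(BQ_k).$$
Here we use that $B(\bigcup Q_k)\to BN(T)$ is a mod $2$ equivalence.

Every subgroup of $Q_k$ is conjugate in $\Sp^3$ either to a subgroup of $T$ or to some $Q_i$. For an element of $R_2(X_\infty)$, marks are invariant under conjugation in $\Sp^3$, and those at subgroups of $T$ vanish. This proves that $(\phi_k)_k$ is injective.

As a representation of $T$, the space $V_l$ is the sum of a trivial line and of planes of weights $2,4,\dots,2l$. The element $j$ acts on the line by $(-1)^l$, and on each plane by a reflection. Therefore
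\begin{equation}\label{fixed}
\dim V_l^{Q_k}=\big\lfloor l/2^{k-2}\big\rfloor+\tfrac12\big(1+(-1)^l\big).
\end{equation}
For $l=2^{i-2}$ with $i\geq3$, this number is even exactly when $k=i$. So $\delta_i=y_{V_{2^{i-2}}}$ satisfies $\phi_i(\delta_i)=2$, and $\phi_k(\delta_i)=0$ for $k\neq i$. The image of $(\phi_k)_k$ is thus dense. It is also compact, so the map is surjective.
\end{proof}

\begin{theorem}\label{limit}
The marks induce an isomorphism of compact groups
$$\varprojlim_n\CC(\Hy P^n)\cong\prod_{k\geq3}\Z_2^\times/\{\pm1\}.$$
The class of $1+2y$ corresponds to $(5,5,5,\dots)$.
\end{theorem}

\begin{proof}
Inverse limits of finite groups are exact. By Propositions \ref{units} and \ref{segal}, the limit is the quotient of $\prod(1+2\Z_2)=\prod\Z_2^\times$ by the closed subgroup $\varprojlim J_n$. This subgroup has exponent $2$, so it lies in $\prod\{\pm1\}$. By \eqref{yV} it contains $1-\delta_i$, which has $-1$ in the $i$-th place and $1$ elsewhere. Hence it equals $\prod\{\pm1\}$. Finally, \eqref{fixed} gives $\phi_k(y)=2$ for all $k$.
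\end{proof}

\begin{corollary}\label{groups}
Each $\PP(X_n)$ is a $2$-group. Every finite abelian $2$-group embeds in $\PP(X_n)$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
The group $\PP(X_n)$ is a continuous quotient of the limit, which is isomorphic to $\prod\Z_2$. Conversely, any finite abelian $2$-group $A$ is such a quotient, and the quotient map factors through $\PP(X_n)$ for all large $n$. A quotient of a finite abelian group is isomorphic to a subgroup of it.
\end{proof}

\section{Diffeomorphism types of smooth structures}\label{difftype}

We show that the restriction of a smoothing of $X_n$ to a fixed $X_m$ becomes a diffeomorphism invariant once $n$ is large. For $n\geq2$, every self-equivalence of $X_n$ is the identity on cohomology. Indeed, it acts on $H^4$ by $\pm1$, and the first mod $3$ Steenrod power forces the sign to be $+1$.

\begin{lemma}\label{rigid}
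For every $m$ there is an $n_0$ with the following property. If $n\geq n_0$, every self-equivalence of $X_n$ is homotopic to a map which is the identity on $X_m$.
\end{lemma}

\begin{proof}
Let $S_n\subset[X_n,X_\infty]$ consist of the classes of degree one on $H^4$. This set is finite, because $\pi_{4k}(X_\infty)=\pi_{4k-1}(\Sp^3)$ is finite for $k\geq2$. Every element of $\varprojlim S_n$ comes from a self-map of $X_\infty$ of degree one. Mislin \cite{Mis87} proved that self-maps of $X_\infty$ are classified up to homotopy by their degree, so the limit is a point.

By finiteness, the image of $S_n\to S_m$ is then a point for all large $n$. Cellular approximation and the homotopy extension property give the statement.
\end{proof}

The restriction of $\nn(f)$ to $X_m$ is defined by the transverse preimage of $X_m$, which may lie anywhere in $X_n$. The next lemma shows that it is nevertheless controlled by the behaviour of $f$ on $X_{m+1}$.

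\begin{lemma}\label{euler}
Let $n>m$, and let $f$ be a self-equivalence of $X_n$ which is the identity on $X_{m+1}$. Then $\nn(f)$ restricts trivially to $X_m$.
\end{lemma}

\begin{proof}
Put $X=X_n$ and $r=n-m$. For a virtual bundle $\xi$ on $X$, write $\pi^\xi(X)=[X^{-\xi},S^0]$ and $\pi_\xi(X)=\pi_0(X^{-\xi})$, where $X^{-\xi}$ is the Thom spectrum. The Pontryagin--Thom class $[X]$ lies in $\pi_{TX}(X)$, and cap product with it is the Atiyah duality isomorphism.

For any bundle $\xi$, the bundles $f^*\xi$ and $\xi$ coincide over $X_{m+1}$. Their difference class lies in the torsion-free group $KO(X,X_{m+1})$. It vanishes, since $f$ is the identity on rational cohomology and $H^*(X,X_{m+1})$ injects into $H^*(X)$. So there are stable isomorphisms $b:TX\to f^*TX$ and $\beta:H\to f^*H$ which are the identity over $X_{m+1}$. Define a unit $u\in\pi^0(X)$ by
$$(f,b)_*[X]=u\cap[X].$$
Up to inversion, $\nn(f)$ is the image of $u$ in $[X,F/O]$ \cite[\S2]{MTW80}. We will show that $u|_{X_m}=1$.

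Let $e\in\pi^H(X)$ be the cohomotopy Euler class, and let $e'\in\pi^H(X)$ correspond to $f^*e$ under $\beta$. Both vanish on the point $X_0$, so they have skeletal filtration at least $4$. Their difference vanishes on $X_{m+1}$, so it has filtration at least $4(m+2)$. Each term of
$$(e')^r-e^r=\sum_{k=0}^{r-1}(e')^k(e'-e)\,e^{r-1-k}$$
therefore has filtration at least $4(r-1)+4(m+2)=4n+4$. Hence $(e')^r=e^r$.

The submanifold $X_m$ is the transverse zero set of a section of $rH$. If $i$ denotes its inclusion, then $e^r\cap[X]=i_*[X_m]$. Let $f_*$ be the self-map of $\pi_{TX-rH}(X)$ defined by $f$, $b$ and $\beta$. These data are the identity over $X_m$, so $f_*i_*=i_*$. By naturality of the cap product,
$$i_*\big(u|_{X_m}\cap[X_m]\big)=e^r\cap(f,b)_*[X]=f_*\big((e')^r\cap[X]\big)=f_*i_*[X_m]=i_*[X_m].$$
The map $i_*:\pi_{TX_m}(X_m)\to\pi_{TX-rH}(X)$ is an isomorphism, because the relative Thom spectrum has cells only in dimensions at least $4$. Duality on $X_m$ now gives $u|_{X_m}=1$.
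\end{proof}

\begin{theorem}\label{diffeo}
For every $m\geq2$ there is an $n_0$ such that the following holds for $n\geq n_0$. If $\alpha,\alpha'\in\CC(\Hy P^n)$ are represented by diffeomorphic manifolds, then they have the same restriction to $\Hy P^m$.

Consequently, distinct elements of $\varprojlim\CC(\Hy P^n)$ give non-diffeomorphic manifolds for all large $n$. The number of diffeomorphism types represented in $\PP(\Hy P^n)$ tends to infinity with $n$.
\end{theorem}

\begin{proof}
Choose $n_0>m$ by applying Lemma \ref{rigid} to $m+1$. Represent $\alpha$ and $\alpha'$ by homeomorphisms $h,h':N\to X_n$ from the same smooth manifold, and put $f=h'h^{-1}$. The composition formula for normal invariants (\cite{Bru71}, \cite[\S2]{MTW80}) gives
$$\nn(h')=\nn(f)+(f^{-1})^*\nn(h).$$
Up to homotopy, $f$ and $f^{-1}$ are the identity on $X_{m+1}$. By Lemma \ref{euler}, $\nn(h')$ and $\nn(h)$ have the same restriction to $X_m$. Proposition \ref{units} then shows that the same is true of $\alpha'$ and $\alpha$.

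Distinct elements of the limit differ on some $X_m$, which gives the second assertion. Since $\PP(X_n)\to\PP(X_m)$ is onto, at least $|\PP(X_m)|$ diffeomorphism types occur in $\PP(X_n)$ for $n\geq n_0$. This number is unbounded in $m$ by Corollary \ref{groups}.
\end{proof}

\section{Non-trivial smooth structures in every dimension}\label{every}

Theorem \ref{limit} does not say on which $X_n$ a given element first appears. In this section we detect $1+2y$ on $X_8$ using the mod $2$ Adams spectral sequence, and then treat the smaller values of $n$.

Let $\mathcal A$ be the mod $2$ Steenrod algebra, and write $H^*(X_n;\F_2)=\F_2[z]/(z^{n+1})$. Let $\Ext^s_j$ be the $E_2$-term for the sphere in filtration $s$ and stem $j$. Let $E^s_j(n)$ be the part of $\Ext^s_{\mathcal A}(\F_2,\tilde H^*X_n)$ which contributes to $\tp^{-j}(X_n)$. There are exact sequences
\begin{equation}\label{les}
E^{s-1}_{j+1}(n)\to E^{s-1}_{j+1}(n-1)\to\Ext^s_{4n+j}\xrightarrow{\ z^n\ }E^s_j(n)\to E^s_j(n-1).
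\end{equation}
So a class in $E^s_j(n)$ has a leading term $\theta z^k$, with $\theta\in\Ext^s_{4k+j}$ and $k\geq1$. A collection of classes spans $E^s_j(n)$ if its leading terms span all these groups. We use the following facts about the sphere \cite{Lin08, MT67, Rav04}.

\begin{itemize}
\item[(E1)] For $1\leq k\leq8$, $\Ext^s_{4k}=0$ if $s\leq1$. The groups $\Ext^2_{4k}$ are spanned by $h_1h_3$, $h_1h_4$ and $h_1h_5$, for $k=2,4,8$. Also $h_1^2h_4^2=0$.
\item[(E2)] For $1\leq k\leq8$, $\Ext^s_{4k+1}=0$ if $s\leq2$. For $1\leq k\leq7$, the groups $\Ext^3_{4k+1}$ are spanned by $h_1^2h_3$, $h_1^2h_4$ and $h_3^3$, for $k=2,4,5$.
\item[(E3)] For $1\leq k\leq5$, the groups $\Ext^4_{4k+1}$ are spanned by $h_1c_0$ and $e_0$, for $k=2,4$.
\item[(E4)] The $16$-stem is $(\Z/2)^2$. Its two elements outside the image of $J$ are detected by $h_1h_4$. The product of either with $\eta\sigma$ is detected by the non-zero class $h_1h_4c_0\in\Ext^5_{24}$.
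\end{itemize}

Let $(\Lambda,\partial)$ be the lambda algebra \cite{BCK66}. By the Koszul resolution \cite{Pri70}, $\Ext_{\mathcal A}(\F_2,M)$ is the homology of $\Lambda\otimes M$ with differential
$$\partial(\mu\otimes m)=\partial\mu\otimes m+\sum_{i\geq1}\mu\lambda_{i-1}\otimes Sq^im.$$
The cohomology of $\mathcal A$ acts by left multiplication. We abbreviate $\lambda_{2a+1}\lambda_{2b+1}\cdots\lambda_{2c+1}$ to $[ab\cdots c]$, where each entry is a single digit. The map $\lambda_i\mapsto\lambda_{2i+1}$ is a map of differential algebras, so these symbols obey the usual rules of $\Lambda$. We need the relations
\begin{gather*}
[01]=[13]=[25]=0,\quad [02]=[11],\quad [03]=[21],\quad [04]=[31]+[22],\\
[14]=[23],\quad [15]=[33],\quad [17]=[53].
\end{gather*}
The elements $[0]$, $[1]$, $[3]$, $[7]$ are cycles representing $h_1$, $h_2$, $h_3$, $h_4$, and
\begin{gather*}
\partial[2]=[10],\quad\partial[4]=[30]+[21],\quad\partial[5]=[31],\quad\partial[6]=[50]+[32],\\
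\partial[8]=[70]+[61]+[43],\quad\partial[9]=[71]+[53].
\end{gather*}
The non-zero class $d_1=Sq^0d_0\in\Ext^4_{32}$ is represented by \cite{Lin08}
\begin{equation}\label{done}
[6233]+[4433]+[2453]+[1517],\qquad\text{where }[1517]=[3353].
\end{equation}
For $M=H^*X_n$ the differential becomes
\begin{equation}\label{diff}
\partial(\mu z^k)=(\partial\mu)z^k+\sum_{i\geq1}\binom ki\,\mu\,[2i-1]\,z^{k+i}.
\end{equation}

\begin{lemma}\label{square}
The cycle $[21]z^2$ defines a class $Y\in E^2_0(8)$ with leading term $h_1h_3z^2$, and $Y^2=d_1z^8$.
\end{lemma}

\begin{proof}
Put $P=H^*X_8$, and embed it in $H^*\C P^{17}=\F_2[t]/(t^{18})$ by $z=t^2$. This gives an extension
$$0\to P\to H^*\C P^{17}\to\Sigma^2P\to0$$
of modules over both $P$ and $\mathcal A$. Its connecting homomorphism $\Delta$ is linear over the commutative ring $\Ext_{\mathcal A}(\F_2,P)$, so it is multiplication by $a=\Delta(1)$. Since $Sq^{4l+2}t^{2k+1}=\binom kl z^{k+l+1}$, it is given on cycles by
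$$\Delta(\mu z^k)=\sum_{l\geq0}\binom kl\,\mu\,[2l]\,z^{k+l+1}.$$
In particular $a=[0]z$. From $\partial([2]z)=[10]z+[21]z^2$ we see that $[21]z^2$ is a cycle and that $Y=h_2a$. The formula for $\partial[4]$ shows that $[21]$ represents $h_1h_3$. Now $Y^2=h_2\Delta(Y)$ is represented by
\begin{equation}\label{Z}
[1210]z^3+[1214]z^5=[1210]z^3+[1223]z^5.
\end{equation}

The rules listed above give
\begin{align*}
\partial[122]&=[1111]+[1210], & \partial[221]&=[1111],\\
\partial[241]&=[1221]+[2211], & \partial[335]&=[3331],\\
\partial[623]&=[3223]+[6121], & \partial[443]&=[3223]+[2233]+[4321],\\
\partial[911]&=[7111]+[5311], & \partial[821]&=[7111]+[6121]+[4321],\\
\partial[551]&=[3331]+[5311].
\end{align*}
Thus $\mu=[623]+[443]+[335]+[821]+[911]+[551]$ satisfies $\partial\mu=[2233]$. By \eqref{diff}, and since $z^9=0$,
\begin{align*}
\partial\big(([122]+[221])z^3\big)&=[1210]z^3+([1221]+[2211])z^4+[1223]z^5+[2233]z^6,\\
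\partial\big([241]z^4\big)&=([1221]+[2211])z^4+[2453]z^8,\\
\partial\big(\mu z^6\big)&=[2233]z^6+([6233]+[4433]+[3353])z^8.
\end{align*}
The sum of these three boundaries is \eqref{Z} plus $z^8$ times \eqref{done}.
\end{proof}

\begin{theorem}\label{eight}
The element $2y\in\tp^0(X_8)$ is non-zero, and is detected by $d_1z^8$. The persistent class $1+2y$ is non-trivial in $\CC(\Hy P^n)$ for every $n\geq8$.
\end{theorem}

\begin{proof}
By (E1), $y$ has Adams filtration at least $2$. Let $\bar y\in E^2_0(8)$ be its class. By Lemma \ref{ytwo} and (E1), $\bar y-Y$ comes from $X_8/X_3$, and its coefficient on $z^4$ is a multiple of $h_1h_4$. Its square is therefore a multiple of $h_1^2h_4^2z^8=0$. As the ring is commutative of characteristic $2$, Lemma \ref{square} gives $\bar y^2=Y^2=d_1z^8$.

We claim that $d_1z^8\neq0$ in $E^4_0(8)$. By \eqref{les} it suffices to show that $E^3_1(8)\to E^3_1(7)$ is onto. By (E2), it is enough to find classes in $E^3_1(8)$ with leading terms $h_1^2h_3z^2$, $h_1^2h_4z^4$ and $h_3^3z^5$.
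\begin{itemize}
\item The first is $h_1Y$.
\item We have $\partial([007]z^4)=[0077]z^8$. Since $h_1^2h_4^2=0$, adding a term on $z^8$ produces a cycle.
\item The element $[333]z^5+[335]z^6+[357]z^8$ is a cycle by \eqref{diff}, because $\partial[335]=[3331]$ and $\partial[357]=[3317]=[3353]$.
\end{itemize}
This proves the claim.

An Adams differential hitting $d_1z^8$ would start in $E^s_1(8)$ with $s\leq2$, and these groups vanish by (E2). By multiplicativity, $d_1z^8$ detects $y^2$, which is therefore non-zero. We have $y^2=2y$ by \eqref{yV}. Lemma \ref{coker} now shows that $1+2y$ is non-trivial in $\CC(X_8)$, and hence in $\CC(X_n)$ for $n\geq8$.
\end{proof}

For the lower dimensions, let $\eta_4$ be the non-zero element of the kernel of $\pi_{16}(S^0)\to\pi_{16}(L)\cong\Z/2$. It lies outside the image of $J$, so (E4) applies to it.

\begin{proposition}\label{low}
\begin{itemize}
\item[(i)] Some class in $\CC(X_6)$ restricts non-trivially to $X_4$.
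\item[(ii)] Some class in $\CC(X_8)$ restricts non-trivially to $X_6$.
\end{itemize}
\end{proposition}

\begin{proof}
We work stably and $2$-locally. Recall that the attaching map in $X_{k+1}/X_{k-1}$ is $k\nu$ \cite{Jam76}.

(i) Up to a $16$-fold suspension, $X_6/X_3$ is the cone of a map $\varphi:C\to S^0$. Here $C=S^3\cup_{5\nu}e^7$, and $\varphi$ restricts to $4\nu$ on $S^3$. Since $2\nu^2=0$, the map $2\nu$ extends to a map $\psi:C\to S^0$. Then $\varphi-2\psi$ is a multiple $c\sigma$ on the top cell.

The value of $Sq^8$ on the bottom class of the mapping cone defines a homomorphism $\{C,S^0\}\to\F_2$. It is non-zero on $\sigma$, and it vanishes on $\varphi$ because $Sq^8z^4=0$. So $c$ is even, and $\varphi$ is divisible by $2$. As $2\eta_4=0$, the map $\eta_4$ extends to a class $w\in\tp^0(X_6/X_3)$.

The restriction of $w$ to $X_4$ is $q^*\eta_4\in\mathfrak{c}_4$. By (E2) and \eqref{les}, the class $h_1h_4z^4$ is non-zero and is not hit by a differential. So $q^*\eta_4\neq0$, and Lemma \ref{coker} shows that $1+w$ has the required property.

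(ii) By Lemma \ref{ytwo}, $y$ comes from a class on $X_8/X_1$ which is $\eta\sigma$ on the bottom cell. By cellular approximation, the diagonal $X_8\to(X_8/X_1)\wedge(X_8/X_3)$ compresses into $(X_8/X_1)\wedge(X_6/X_3)$. So a product $yw\in\tp^0(X_8)$ is defined. Its restriction to $X_6$ is $q^*(\eta\sigma\eta_4)\in\mathfrak{c}_6$. By (E4) and Lemma \ref{coker}, it remains to show that $h_1h_4c_0z^6\in E^5_0(6)$ is non-zero and is not hit by a differential.

The element $\lambda_1\lambda_2\lambda_3\lambda_3z^2$ is a cycle, since $\lambda_3\lambda_7=0$, and its leading term is $h_1c_0z^2$. Any representative of $e_0$, multiplied by $z^4$, is a cycle modulo $z^7$ by \eqref{diff}. By (E3), the map $E^4_1(6)\to E^4_1(5)$ is therefore onto. Hence $h_1h_4c_0z^6\neq0$ by \eqref{les}.

By (E2), a differential hitting this class would start in $E^3_1(6)$. Consider $\eta y$, $\eta w$, and an extension of $\sigma^3$ over $X_6/X_4$, which exists because $\nu\sigma=0$. By (E2) these three elements of $\tp^{-1}(X_6)$ have filtration at least $3$. Their classes have leading terms $h_1^2h_3z^2$, $h_1^2h_4z^4$ and $h_3^3z^5$, and so span $E^3_1(6)$. This group therefore consists of permanent cycles, which completes the proof.
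\end{proof}

\begin{theorem}\label{all}
For every $n\geq2$, $\CC(\Hy P^n)\neq0$. The restriction map $\CC(\Hy P^{n+1})\to\CC(\Hy P^n)$ is non-zero if and only if $n\neq3$.
\end{theorem}

\begin{proof}
Basu and Kasilingam \cite[\S3]{BK22} prove that $\CC(X_3)\to\CC(X_2)$ is an isomorphism of groups of order $2$, and that the non-trivial class does not extend to $X_4$. This settles $n=2$ and $n=3$. The restriction map is non-zero for $n=4,5$ by Proposition \ref{low}(i), for $n=6,7$ by Proposition \ref{low}(ii), and for $n\geq8$ by Theorem \ref{eight}.
\end{proof}

\section{Smooth free actions of $\Sp^3$ on the standard sphere}\label{s3act}

Two actions are called smoothly (respectively, topologically) equivalent if there is an equivariant diffeomorphism (respectively, homeomorphism) between them. Let $n\geq2$, and let $\alpha\in\CC(X_n)$ be represented by $h:N\to X_n$. The pull-back of the Hopf fibration along $h$ is a smooth principal bundle $\Sigma_\alpha\to N$. We recall the resulting correspondence from \cite{Bru71} and \cite[\S4]{BK22}.

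\begin{proposition}\label{corr}
The assignment $\alpha\mapsto\Sigma_\alpha$ is a bijection from $\CC(X_n)$ to the set of smooth equivalence classes of smooth free $\Sp^3$-actions which are topologically equivalent to the Hopf action on $\Sp^{4n+3}$. The manifold $\Sigma_\alpha$ is diffeomorphic to $\Sp^{4n+3}$ if and only if $\alpha$ extends to $X_{n+1}$.
\end{proposition}

\begin{proof}
Concordant smoothings give isomorphic smooth bundles. Any action as in the statement induces a homeomorphism from its orbit space to $X_n$, and so arises in this way.

A smooth equivalence $\Sigma_\alpha\cong\Sigma_{\alpha'}$ induces a diffeomorphism $g:N\to N'$ such that $h'g$ and $h$ classify the same bundle. These maps are homotopic in $X_\infty$, and hence in $X_n$. So $\nn(h)=\nn(h')$, and $\alpha=\alpha'$ by Proposition \ref{units}.

Finally, the class of $\Sigma_\alpha$ in $\Theta_{4n+3}=[\Sp^{4n+3},Top/O]$ is $\rho^*\alpha$, and $X_{n+1}$ is the mapping cone of $\rho$.
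\end{proof}

\begin{theorem}\label{actions}
Let $n\geq2$. The standard sphere $\Sp^{4n+3}$ admits a smooth free $\Sp^3$-action which is topologically, but not smoothly, equivalent to the Hopf action if and only if $n\neq3$.
\end{theorem}

\begin{proof}
By Proposition \ref{corr}, such actions correspond to the non-trivial elements in the image of $\CC(X_{n+1})\to\CC(X_n)$. Now apply Theorem \ref{all}.
\end{proof}

\begin{corollary}\label{many}
Every persistent smoothing of $\Hy P^n$ is the orbit space of a smooth free action on the standard sphere. For every $r$ and all sufficiently large $n$, the sphere $\Sp^{4n+3}$ has $r$ smooth free $\Sp^3$-actions which are topologically equivalent to the Hopf action and have pairwise non-diffeomorphic orbit spaces.
\end{corollary}

\begin{proof}
A persistent class extends to $X_{n+1}$, so Proposition \ref{corr} gives the first assertion. The second then follows from Theorem \ref{diffeo}.
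\end{proof}

\end{document}
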